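\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\odd}{\mathsf{o}}
\DeclareMathOperator{\slack}{sl}

\title{The growth exponent of smooth words over binary alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $p(n)$ be the number of smooth words of length $n$ over $\{a,b\}$. Dekking and Sing conjectured that $p(n)=\Theta(n^\rho)$ with $\rho=\log(a+b)/\log((a+b)/2)$. Cassaigne and Henry proved the lower bound in general, and the upper bound when $a$ and $b$ are even. We show that $p$ is always submultiplicative up to a constant, so that it has a growth exponent $\omega$, and we express $p(n)/n^\rho$, up to constant factors, as a sum of squared letter discrepancies. When $a+b$ is odd, we obtain $\omega<\rho+0.009$, with a gap that tends to $0$ as $a+b$ grows. Over $\{1,2\}$, the known gap $2.3\cdot10^{-4}$ is reduced to $1.7\cdot10^{-8}$. When $a$ and $b$ are odd, we prove the asymptotic formula $p(n)\sim Cn^\omega$. Whether $\omega=\rho$ when $a+b$ is odd remains open.
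\end{abstract}

\section*{Introduction}

The Oldenburger-Kolakoski sequence \cite{Oldenburger,Kolakoski}
$$\kappa=22\;11\;2\;1\;22\;1\;22\;11\;2\;11\;22\ldots$$
lists the lengths of its own runs. Each of its factors can therefore be run-length encoded again and again without leaving the alphabet $\{1,2\}$, provided that the incomplete runs at both ends are treated suitably. Words with this property are called \textit{smooth}. Dekking \cite{Dekking81} gave polynomial bounds on the number $p(n)$ of smooth words of length $n$ and predicted the exponent $\log(3)/\log(3/2)$. Weakley \cite{Weakley} related the problem to the lengths of bispecial words, and Huang and Weakley \cite{HW} derived bounds from letter frequencies. Sing \cite{Sing02} extended the prediction to every alphabet $\{a,b\}$ of positive integers, with the exponent $\rho=\log(a+b)/\log((a+b)/2)$.

The best known bounds are those of Cassaigne and Henry \cite{CH}. They proved that $p(n)=\Omega(n^\rho)$ over every alphabet and that $p(n)=\Theta(n^\rho)$ when both letters are even. In all other cases their lower and upper exponents differ. Their upper bounds come from the shortest word in each generation of a tree of bispecial words, so the loss in the exponent is linear in the imbalance between the two letters. This imbalance can be real. It is well understood when both letters are odd \cite{JMPR,CH2}, and Mitchell, Walton and Whittaker \cite{MWW} recently found smooth sequences with unequal letter frequencies over the alphabets $\{1,8n\}$.

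We work with all the words of the tree at once, and the linear loss then cancels. The results are as follows.
\begin{itemize}
\item Theorem~\ref{ThExp} shows that $p(nn')\leq Cp(n)p(n')$ over every alphabet. Hence $p(n)=n^{\omega+o(1)}$ for some exponent $\omega$.
\item Theorem~\ref{ThFormula} gives the order of $p(n)/n^\rho$ in terms of squared discrepancies. It yields a necessary and sufficient condition for the conjecture.
\item Theorem~\ref{ThMixed} improves the upper bound over every alphabet with $a+b$ odd. Corollary~\ref{Cor12} gives $p(n)=\Oh(n^{\rho+1.7\cdot10^{-8}})$ over $\{1,2\}$.
\item Theorem~\ref{ThOdd} closes the gap between the lower and upper bounds when both letters are odd: we have $p(n)\sim Cn^\omega$, and we find the size of $\omega-\rho$.
\end{itemize}
We do not prove the conjecture over any alphabet with $a+b$ odd. In particular Dekking's original conjecture stays open.

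\subsubsection*{Outline of the paper}

Section~\ref{prelim} contains the definitions, the earlier results and our statements. The exponent is constructed in Section~\ref{exponent} and related to discrepancies in Section~\ref{discrepancy}. Sections~\ref{mixed} and~\ref{oddsec} treat mixed and odd alphabets, and Section~\ref{onetwo} returns to $\{1,2\}$.

\section{Preliminaries}\label{prelim}

\subsection{Words and notation}

Throughout, $\A=\{a,b\}$ with integers $1\leq a<b$. The alphabet is \textit{even} or \textit{odd} if both letters are, and \textit{mixed} if $a+b$ is odd. We set
$$m:=\frac{a+b}{2},\qquad d:=\frac{b-a}{2},\qquad \rho:=1+\frac{\log 2}{\log m},$$
and we note that $d\leq m-1$. We write $\varepsilon$ for the empty word, $|u|_c$ for the number of letters $c$ in $u$, $\overline u$ for the word obtained by exchanging $a$ and $b$, and $u\sqsubset v$ if $u$ is a factor of $v$. A \textit{run} is a maximal block of equal letters. With $\chi(b):=1$ and $\chi(a):=-1$, the \textit{discrepancy} and the \textit{alternating discrepancy} of $u=u_1\ldots u_n$ are
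$$\Delta(u):=\sum_{i=1}^n\chi(u_i)=|u|_b-|u|_a,\qquad E(u):=\sum_{i=1}^n(-1)^{i-1}\chi(u_i).$$

We write $x_+:=\max(x,0)$, and $f\asymp g$ if $C^{-1}g\leq f\leq Cg$ for a constant $C>0$. Constants may depend on the alphabet and may change from line to line.

\subsection{Smooth words}

A word is \textit{derivable} if its runs have length at most $b$ and its inner runs have length $a$ or $b$. Its \textit{derivative} is the list of its run lengths, where the length of a first or last run is erased if it is at most $a$ and is replaced by $b$ otherwise. A word is \textit{smooth} if it can be derived any number of times, and $p(n)$ denotes the number of smooth words of length $n$.

\begin{conjecture}[\cite{Dekking81,Sing02}]\label{Conj}
We have $p(n)=\Theta(n^\rho)$.
\end{conjecture}

\subsubsection{The tree of bispecial words}

\begin{definition}
For $c\in\A$, the \textup{expansion} and the \textup{primitive} of a word $u$ are
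$$X_c(u):=c^{u_1}\,\overline c^{\,u_2}\,c^{u_3}\ldots\qquad\text{and}\qquad P_c(u):=X_c(aua).$$
For $w=c_1\ldots c_k$ we set $X_w:=X_{c_k}\circ\dots\circ X_{c_1}$ and $P_w:=P_{c_k}\circ\dots\circ P_{c_1}$. We denote by $T$ the binary tree with root $\varepsilon$ in which the children of $u$ are $P_a(u)$ and $P_b(u)$. For $t>0$ we set
$$F_u(t):=\sum_{w\in\A^*}\left(1-\frac{|P_w(u)|}{t}\right)_+,\qquad F:=F_\varepsilon,\qquad N(t):=\#\{u\in T : |u|\leq t\}.$$
\end{definition}

The vertices $P_w(\varepsilon)$ of $T$ are distinct smooth words, all of whose runs have length $a$ or $b$. The two children of a vertex are complements of each other, so $T$ is closed under complement. Since $u_i=m+d\chi(u_i)$, we have
\begin{equation}\label{expansion}
|X_c(u)|=m|u|+d\Delta(u),\qquad
\Delta(X_c(u))=\chi(c)\cdot\begin{cases}dE(u)&\text{if $|u|$ is even,}\\ dE(u)+m&\text{if $|u|$ is odd.}\end{cases}
\end{equation}

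The link with $p$ is the following result, which extends the work of Weakley \cite{Weakley}. We restate it in our notation.

\begin{proposition}[{\cite[Section 3.3]{CH}}]\label{trees}
For all $n\geq1$ we have
$$n+2+nF(n)\leq p(n+1)\leq n+2+3nF(n).$$
Moreover, if $a<b-1$, then
$$p(n+1)=n+2+n\left(F+F_{a^a}+F_{b^a}-F_{a^{b-1}}-F_{b^{b-1}}\right)(n).$$
\end{proposition}

\subsubsection{Known upper bounds}

Apart from the case of even alphabets, \cite{CH} contains the following upper bounds.
\begin{itemize}
\item Over any alphabet, $p(n)=\Oh(n^\zeta)$ with $\zeta:=1+\log2/\log\frac{a(2b+1)}{a+b+1}$. For fixed $a$, the gap $\zeta-\rho$ does not tend to $0$ as $b$ grows.
\item Over odd alphabets, $p(n)=\Oh(n^\xi)$ for an explicit $\xi\in(\rho,\zeta)$.
\item If $|u|_b/|u|>\frac12-\phi$ for all long smooth words $u$, where $0<\phi<\frac12$, then $p(n)=\Oh(n^\vartheta)$ with $\vartheta:=1+\log2/\log(m-2d\phi)$.
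\end{itemize}
Over $\{1,2\}$, the last bound gives the exponent $\rho+0.00023$ when it is combined with the following computer-assisted result, obtained by the method of Chv\'atal \cite{Chvatal}.

\begin{proposition}[\cite{Rao,Nilsson}, see {\cite[Section 5.1]{CH}}]\label{RN}
Over $\{1,2\}$, every sufficiently long smooth word $u$ satisfies $|u|_2/|u|>\frac12-0.00008$.
\end{proposition}

\subsection{New results}

\subsubsection{Arbitrary alphabets}

\begin{theorem}\label{ThExp}
Over any binary alphabet, there is $C>0$ such that $p(nn')\leq Cp(n)p(n')$ for all $n,n'\geq1$. The limit
$$\omega:=\lim_{n\to\infty}\frac{\log p(n)}{\log n}$$
exists, and $p(n)=\Omega(n^\omega)$.
\end{theorem}

\begin{theorem}\label{ThFormula}
Over any binary alphabet, for $n\geq1$ we have
$$p(n)\asymp n^\rho\Bigg(1+\sum_{u\in T,\ 0<|u|\leq n}\frac{\Delta(u)^2}{|u|^{\rho+1}}\Bigg).$$
\end{theorem}

This contains the lower bound $\Omega(n^\rho)$ of \cite{CH}, so $\omega\geq\rho$. It also contains the case of even alphabets, where $\Delta$ vanishes on $T$. To state the resulting criterion, we measure the mean square imbalance at scale $2^j$ by
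$$B_j:=\frac{1}{N(2^{j+1})}\sum_{u\in T,\ 2^j<|u|\leq2^{j+1}}\left(\frac{\Delta(u)}{|u|}\right)^2\qquad(j\geq0).$$

\begin{corollary}\label{criterion}
Let $\A$ be any binary alphabet.

\textup{(i)} Conjecture~\ref{Conj} is equivalent to $\liminf p(n)/n^\rho<\infty$, and also to $\sum_jB_j<\infty$.

\textup{(ii)} We have $\omega=\rho$ if and only if $\frac1J\sum_{j<J}B_j\to0$.

\textup{(iii)} Conjecture~\ref{Conj} holds if $\Delta(u)/|u|=\Oh\left((\log|u|)^{-1/2-\theta}\right)$ on $T$ for some $\theta>0$.
\end{corollary}

The sufficient condition in \cite{CH} is (iii) with $1+\theta$ in place of $1/2+\theta$. Uniform conditions of this kind fail over $\{1,8n\}$ for the language of all smooth words \cite{MWW}, whereas (i) and (ii) are equivalences over every alphabet.

\subsubsection{Mixed alphabets}

\begin{definition}
For $s>0$ and $|x|<m$, let $Q_s(x):=(m+x)^{-s}+(m-x)^{-s}$. For $0\leq x<m-1$, let $\sigma(x)$ be the unique $s>0$ such that $Q_s(x)=1$.
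\end{definition}

The function $\sigma$ is continuous and increasing, and $\sigma(0)=\rho-1$. Its definition can be rewritten as
\begin{equation}\label{sigma}
1+\sigma(x)-\rho=\frac{1}{\log m}\log\frac{(1+x/m)^{-\sigma(x)}+(1-x/m)^{-\sigma(x)}}{2},
\end{equation}
which is quadratic in $x$ near $0$.

\begin{theorem}\label{ThMixed}
\textup{(i)} Over any binary alphabet, if $0<\phi<\frac12$ and $|u|_b/|u|>\frac12-\phi$ for all long smooth words $u$, then $p(n)=\Oh\left(n^{1+\sigma(2d\phi)}\right)$.

\textup{(ii)} Over a mixed alphabet, let $\eta$ be the least positive root of $2x(m-x)^2=d(d+x)$. Then $\eta<\frac12$ and $\omega\leq1+\sigma(\eta)$.

\textup{(iii)} Every mixed alphabet satisfies $\rho\leq\omega<\rho+0.009$. As $m\to\infty$ among mixed alphabets,
$$\omega-\rho\leq\left(\frac{\log2}{8}+o(1)\right)\frac{d^4}{m^6\log^2m}.$$
\end{theorem}

\begin{corollary}\label{Cor12}
Over $\{1,2\}$ we have $p(n)=\Oh\left(n^{\rho+1.7\cdot10^{-8}}\right)$. The same bound holds for the factor complexity of $\kappa$.
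\end{corollary}

Table~\ref{table} compares these bounds with those of \cite{CH}. Proposition~\ref{RN} is used only for the alphabet $\{1,2\}$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
$\A$ & $\{1,2\}$ & $\{2,3\}$ & $\{1,4\}$ & $\{3,4\}$ & $\{2,5\}$ & $\{1,6\}$\\
\hline\hline
gap in \cite{CH}, rounded & $2.3\cdot10^{-4}$ & $0.06$ & $0.95$ & $0.017$ & $0.13$ & $0.87$\\
\hline
$\omega-\rho<$ & $1.7\cdot10^{-8}$ & $5.3\cdot10^{-5}$ & $8.4\cdot10^{-3}$ & $3.1\cdot10^{-6}$ & $3.1\cdot10^{-4}$ & $3.8\cdot10^{-3}$\\
\hline
$\eta<$ & not used & $0.0213$ & $0.2651$ & $0.0105$ & $0.1044$ & $0.3641$\\
\hline
\end{tabular}
\caption{Gap between the upper and lower exponents over the mixed alphabets with $a+b\leq7$.}
\label{table}
\end{table}

\subsubsection{Odd alphabets}

\begin{theorem}\label{ThOdd}
Let $\A$ be an odd alphabet.

\textup{(i)} There is $C>0$ such that $p(n)\sim Cn^\omega$.

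\textup{(ii)} If $\mu$ is the largest real root of $x^3-mx^2+d^2$, then
$$1+\sigma\left(\frac{d^2}{(2m-\mu)^2}\right)\leq\omega\leq1+\sigma(m-\mu).$$
As $m\to\infty$ among odd alphabets, we have $\displaystyle\omega-\rho\sim\frac{\log2}{2}\,\frac{d^4}{m^6\log^2m}$.
\end{theorem}

\begin{remark}
The lower bound in \textup{(ii)} exceeds $\rho$, so the exponent in Conjecture~\ref{Conj} has to be replaced by $\omega$ over odd alphabets. Over $\{1,3\}$ we get $2.011<\omega<2.059$, while $\rho=2$ and $\xi\approx2.44$. Over $\{1,5\}$ we get $1.634<\omega<1.695$, while $\rho\approx1.631$ and $\xi=2$.
\end{remark}

\section{The growth exponent}\label{exponent}

This section proves Theorem~\ref{ThExp}. We cut a long vertex of $T$ into short blocks and compare the descendants of each block with the whole tree.

\subsection{Counting in the tree}

\begin{lemma}\label{counting}
We have $N(2t)\asymp N(t)\asymp F(t)$ for $t>0$, and $p(n)\asymp nN(n)$ for $n\geq1$.
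\end{lemma}
\begin{proof}
A word $u\in T$ has no run longer than $b$, so $|u|_b\geq\lfloor|u|/(b+1)\rfloor$. Hence
$$|P_c(u)|\geq|u|+|u|_b+2\geq\tfrac{b+2}{b+1}|u|.$$
A non-root vertex of length at most $\frac{b+2}{b+1}t$ thus has a parent of length at most $t$. This gives $N(\frac{b+2}{b+1}t)\leq2N(t)+1\leq3N(t)$, and so $N(2t)\asymp N(t)$. The other claims follow from $\frac12N(t/2)\leq F(t)\leq N(t)$ and Proposition~\ref{trees}.
\end{proof}

For $t\geq1$, let $\partial(t)$ be the set of vertices of length greater than $t$ whose parent has length at most $t$. Since $T$ is binary and $|P_c(u)|\leq b|u|+2a$, we have
\begin{equation}\label{cut}
\#\partial(t)=N(t)+1,\qquad t<|u|\leq3bt\quad\text{for all }u\in\partial(t).
\end{equation}

\subsection{Expansions of a concatenation}

A \textit{recoding} is a map $\pi:\A^*\to\A^*$ that sends $c_1\ldots c_k$ to $c'_1\ldots c'_k$, where $c'_i$ is either $c_i$ or $\overline{c_i}$ and the choice depends only on $c_1\ldots c_{i-1}$. Recodings are length-preserving bijections, and they form a group. A word is \textit{thick} if it has length at least $b+1$ and no run longer than $b$. Part (i) of the next lemma is well known, see \cite{Shen,MacAulay}.

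\begin{lemma}\label{recoding}
Let $u$ be a word and let $\alpha,\alpha'$ be thick words. There are recodings $\pi_1,\pi_2,\pi_3$ such that, for all words $v$ and $w$,

\textup{(i)} $X_w(uv)=X_w(u)X_{\pi_1(w)}(v)$,

\textup{(ii)} $X_{\pi_2(w)}(u)\sqsubset P_w(u)$,

\textup{(iii)} $P_{\pi_3(w)}(u)\sqsubset X_w(\alpha u\alpha')$.
\end{lemma}
\begin{proof}
We have $X_c(uv)=X_c(u)X_{c'}(v)$, where $c'=c$ if $|u|$ is even and $c'=\overline c$ otherwise. Iterating gives (i).

For (ii), suppose that $P_w(u)=\gamma X_{\pi_2(w)}(u)\gamma'$. Then $P_{wc}(u)=X_c(a\gamma X_{\pi_2(w)}(u)\gamma'a)$ contains $X_{c'}(X_{\pi_2(w)}(u))$, where $c'$ is $c$ or $\overline c$ according to the parity of $|a\gamma|$. We conclude by induction.

For (iii), remove the last $a$ letters of the expansion of $\alpha$ and the first $a$ letters of the expansion of $\alpha'$, and call the remaining words $\gamma$ and $\gamma'$. Then $X_c(\alpha u\alpha')=\gamma P_{c'}(u)\gamma'$, where $c'$ is $c$ or $\overline c$ according to the parity of $|\alpha|$. Since $\alpha$ contains the letter $b$, we have $|\gamma|\geq a(|\alpha|-1)+b-a\geq b+1$. So $\gamma$ is thick, and so is $\gamma'$. Again we conclude by induction.
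\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThExp}]
Set $r:=2b+2$. Let $t\geq r$, $t'\geq1$ and $q:=\lfloor t/r\rfloor\geq t/(2r)$. A word $u\in\partial(t)$ is a concatenation of $q$ blocks, each of which is a concatenation of two thick words. We apply parts (ii) and (i) of Lemma~\ref{recoding} to $u$, and then part (iii) to each block, with the empty word in the middle. This gives recodings $\pi^{(1)},\ldots,\pi^{(q)}$ such that
$$|P_w(u)|\geq\sum_{i=1}^q\left|P_{\pi^{(i)}(w)}(\varepsilon)\right|\qquad\text{for all }w.$$
The function $x\mapsto(1-x)_+$ is convex and non-increasing, so
$$\left(1-\frac{|P_w(u)|}{tt'}\right)_+\leq\frac1q\sum_{i=1}^q\left(1-\frac{q\,|P_{\pi^{(i)}(w)}(\varepsilon)|}{tt'}\right)_+.$$
Each $\pi^{(i)}$ is a bijection, so summing over $w$ gives $F_u(tt')\leq F(tt'/q)\leq F(2rt')$.

Every vertex longer than $t$ lies in the subtree of exactly one element of $\partial(t)$. Therefore
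$$F(tt')\leq N(t)+(N(t)+1)F(2rt').$$
By Lemma~\ref{counting} we obtain $N(tt')\leq CN(t)N(t')$. The same lemma gives this inequality for $1\leq t<r$, and turns it into the claimed inequality for $p$.

Finally, $x\mapsto\log(CN(e^x))$ is subadditive and locally bounded on $[0,\infty)$. By Fekete's lemma, $\log(CN(t))/\log t$ converges to its infimum over $t>1$, which we call $\omega-1$. Hence $N(t)\geq t^{\omega-1}/C$, and we conclude with $p(n)\asymp nN(n)$.
\end{proof}

\section{Complexity and discrepancy}\label{discrepancy}

Cassaigne and Henry pair each word with its complement to compute the mean length in a generation of $T$. We apply their pairing to negative powers of the length, and we sum over $\partial(t)$ instead of a generation.

\subsection{A telescoping identity}

Set $\psi:=2a/(m-1)$, $h(u):=|u|+\psi$ and $\delta(u):=d\Delta(u)/h(u)\in[-d,d]$. By \eqref{expansion} we have $|P_c(u)|=m|u|+d\Delta(u)+2a$, that is,
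\begin{equation}\label{h}
h(P_c(u))=h(u)\,(m+\delta(u)).
\end{equation}

\begin{lemma}\label{telescope}
Fix $s>0$. For $t\geq1$ we have
$$t^{-s}N(t)\asymp\sum_{u\in\partial(t)}h(u)^{-s}=\psi^{-s}+\sum_{u\in T,\ |u|\leq t}h(u)^{-s}\left(Q_s(\delta(u))-1\right).$$
\end{lemma}
\begin{proof}
The first relation follows from \eqref{cut}. We obtain $\partial(t)$ from $\{\varepsilon\}$ by replacing, one at a time, each vertex $u$ of length at most $t$ by its two children. By \eqref{h}, this step adds $h(u)^{-s}\left(2(m+\delta(u))^{-s}-1\right)$ to the sum of $h^{-s}$. Complementation permutes the vertices of length at most $t$, preserves $h$ and changes the sign of $\delta$. Averaging the terms of $u$ and $\overline u$ gives the equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThFormula}]
Take $s=\rho-1$. The function $Q_s$ is even, it has a positive second derivative on $[-d,d]$, and $Q_s(0)=1$. Hence $Q_s(x)-1\asymp x^2$ on this interval. Also $\delta(\varepsilon)=0$, and $h(u)\asymp|u|$ for $u\neq\varepsilon$. The theorem follows from Lemmas~\ref{telescope} and~\ref{counting}.
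\end{proof}

\begin{proof}[Proof of Corollary~\ref{criterion}]
Let $G(n)$ be the expression in parentheses in Theorem~\ref{ThFormula}. It is non-decreasing, so it is bounded as soon as it is bounded along a subsequence. This is the first equivalence in (i).

Since $G(n)\asymp n^{1-\rho}N(n)$ and $N(2t)\asymp N(t)$, we have
$$G(2^{j+1})-G(2^j)\asymp2^{j(1-\rho)}N(2^{j+1})B_j\asymp G(2^j)B_j.$$
As $0\leq B_j\leq1$ and $G(1)=1$, we get $\log G(2^J)\asymp\sum_{j<J}B_j$. This proves the rest of (i), and (ii). Under the assumption of (iii) we have $B_j=\Oh(j^{-1-2\theta})$, which is summable.
\end{proof}

\subsection{Upper bounds from letter frequencies}

\begin{proposition}\label{upper}
Let $0\leq x<m-1$. If $d|\Delta(u)|\leq x|u|$ for all but finitely many $u\in T$, then $p(n)=\Oh\left(n^{1+\sigma(x)}\right)$.
\end{proposition}
\begin{proof}
Take $s=\sigma(x)$. If $|\delta(u)|\leq x$, then $Q_s(\delta(u))\leq Q_s(x)=1$. So only finitely many terms on the right of Lemma~\ref{telescope} are positive, and $N(t)=\Oh(t^s)$.
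\end{proof}

Under the assumption of Theorem~\ref{ThMixed} (i), applied to $u$ and to $\overline u$, every long $u\in T$ satisfies $|\Delta(u)|\leq2\phi|u|$. Thus Proposition~\ref{upper} proves Theorem~\ref{ThMixed} (i).

\section{Mixed alphabets}\label{mixed}

In this section $\A$ is mixed and $\odd$ is its odd letter. We bound the discrepancy of a vertex by looking at its grandparent, in the spirit of the frequency bounds of \cite{Chvatal,Sing11}.

\subsection{A bound on the discrepancy}

\begin{lemma}\label{twosteps}
If $u''$ is a grandchild of $u\in T$, then
$$|\Delta(u'')|\leq d|u|_\odd+\Oh(1)\qquad\text{and}\qquad|u''|\geq2m|u|_\odd-\Oh(1).$$
\end{lemma}
\begin{proof}
Let $u'$ be the parent of $u''$. By \eqref{expansion} we have $|\Delta(u'')|\leq d|E(u')|+\Oh(1)$. A run of $u'$ contributes $0$ to $E(u')$ if its length is even, and $\pm1$ if its length is odd. At most $|u|_\odd+2$ runs of $u'$ have odd length, which gives the first inequality.

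Let $c_i$ be the letter of the run of $u'$ produced by $u_i$. The letters $c_i$ alternate, and $|u''|\geq\sum_ic_iu_i$. If $a\geq2$, this sum is at least $2\sum_ic_i\geq2m(|u|-1)$, and we are done.

Suppose that $a=1$, so that $\odd=1$ and $b$ is even. To each inner run of $1$'s in $u$, occupying the positions $i$ to $j$, we assign the weight
$$c_i+\dots+c_j+\frac b2\,(c_{i-1}+c_{j+1}).$$
Each letter $b$ of $u$ is adjacent to at most two such runs, so the total weight is at most $\sum_ic_iu_i$. If the run has length $b$, then $c_{i-1}\neq c_{j+1}$ because $b$ is even, and its weight is $mb+mb$. If the run has length $1$, its weight is $c_i+b\,\overline{c_i}\geq2b\geq2m$. In both cases the weight is at least $2m$ times the length of the run. The first and last runs of $u$ contain at most $2b$ letters, so the second inequality follows.
\end{proof}

\begin{lemma}\label{eta}
Let $\beta$ be the upper limit of $|\Delta(u)|/|u|$ as $|u|\to\infty$ in $T$. Then $d\beta\leq\eta<\frac12$.
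\end{lemma}
\begin{proof}
Set $x_0:=d^2/(2m)$. Lemma~\ref{twosteps} gives the rough bound $d\beta\leq x_0$. As $|u|\to\infty$ we also have $|u|_\odd\leq\frac12(1+\beta+o(1))|u|$, and $|u''|\geq(m-d\beta-o(1))^2|u|$ by \eqref{h}. With the first inequality of Lemma~\ref{twosteps}, this yields
$$d\beta\leq g(d\beta),\qquad\text{where}\quad g(x):=\frac{d(d+x)}{2(m-x)^2}.$$
The function $g$ is convex on $[0,m)$ and $g(0)>0$. Since $d(d+\frac12)\leq(m-1)(m-\frac12)<(m-\frac12)^2$, we have $g(\frac12)<\frac12$. So the least positive fixed point $\eta$ of $g$ exists and is less than $\frac12$.

The inequality $g(x_0)<x_0$ is equivalent to $m+\frac d2<(m-x_0)^2$. It holds because $d\leq m-1$ and $m\geq\frac32$ give
$$(m-x_0)^2\geq\left(\frac m2+1-\frac1{2m}\right)^2\geq\left(\frac m2+\frac23\right)^2>\frac{3m-1}{2}\geq m+\frac d2,$$
where the strict inequality is valid for every real $m$. By convexity, $g(x)<x$ on $(\eta,x_0]$. Hence $d\beta\leq\eta$.
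\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{ThMixed} \textup{(ii)} and \textup{(iii)}]
By Lemma~\ref{eta}, Proposition~\ref{upper} applies to every $x\in(\eta,\frac12)$. Letting $x$ tend to $\eta$ proves (ii).

Suppose that $m\geq\frac92$. Then $\sigma(\frac12)\leq\frac12$, because $4^{-1/2}+5^{-1/2}<1$, and \eqref{sigma} gives
$$\omega-\rho\leq\frac{1}{\log(9/2)}\log\frac{(10/9)^{-1/2}+(8/9)^{-1/2}}{2}<0.004.$$
The other mixed alphabets are those of Table~\ref{table}. The alphabet $\{1,2\}$ is treated in Section~\ref{onetwo}. For the remaining five, each entry $x$ in the last row satisfies $g(x)<x$, and inserting it in \eqref{sigma} gives the entry above it.

For $0<x\leq1$ and $m>2$ we have $\log2/\log m\leq\sigma(x)\leq\log2/\log(m-1)$. Expanding \eqref{sigma} in powers of $x/m$, we get
\begin{equation}\label{asymp}
1+\sigma(x)-\rho\sim\frac{\log2}{2}\,\frac{x^2}{m^2\log^2m}\qquad(m\to\infty),
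\end{equation}
uniformly for $0<x\leq1$. From $\eta=g(\eta)<\frac12$ we obtain first $\eta/d=\Oh(1/m)$ and then $\eta\sim d^2/(2m^2)$. This completes the proof of (iii).
\end{proof}

\section{Odd alphabets}\label{oddsec}

In this section $\A$ is odd, so $d\geq1$, and we write $s:=\omega-1>0$. Expansion then acts linearly on letter counts sorted by parity of position. This was used in \cite[Section 4.2]{CH} with $4\times4$ matrices, and we use a three-dimensional form of the same action.

Counting matrix products of bounded norm is a problem of renewal theory, as developed by Kesten \cite{Kesten} and Lalley \cite{Lalley}. When $a=1$, some of our products stay on the boundary of the invariant cone, so we give a direct proof. It adapts the classical proof of the renewal theorem by a maximum principle \cite[Chapter XI]{Feller}.

\subsection{The linear model}

Let $\K$ be the cone $\{(x,y,z)\in\mathbb R^3:|y|+|z|\leq x\}$ and let $\K^*:=\K\setminus\{0\}$. We use the sup norm, which on $\K$ is the linear form $\|(x,y,z)\|=x$. For $c\in\A$ and $w=c_1\ldots c_k$, set
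$$M_c(x,y,z):=\left(mx+dy,\ \chi(c)\,dz,\ \chi(c)\,x\right),\qquad M_w:=M_{c_k}\cdots M_{c_1}.$$

If $|u|$ is even, then $V(u):=(|u|,\Delta(u),E(u))$ lies in $\K$, because $|\Delta(u)\pm E(u)|\leq|u|$. The word $X_c(u)$ also has even length. All its runs have odd length, so each contributes $\chi(c)$ to $E(X_c(u))$. Together with \eqref{expansion}, this gives
\begin{equation}\label{linear}
V(X_w(u))=M_wV(u).
\end{equation}

The \textit{slack} of $v=(x,y,z)$ is $\slack(v):=x-|y|-|z|$. We write $v\preceq v'$ if $v'-v\in\K$. With $e:=(1,0,0)$, every $v\in\K$ satisfies
\begin{equation}\label{order}
\slack(v)\,e\preceq v\preceq2\|v\|\,e.
\end{equation}
A word is \textit{good} if it ends with $ccc'$ for some letters $c$ and $c'$.

\begin{lemma}\label{cone}
Let $v\in\K$. Then $M_cv\in\K$ and $\|v\|\leq\|M_cv\|\leq b\|v\|$. For every $w$ we have $\|M_wv\|\geq2^{\lfloor|w|/2\rfloor}\|v\|$. If $w$ is good, then $\slack(M_wv)\geq b^{-3}\|M_wv\|$.
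\end{lemma}
\begin{proof}
For $v=(x,y,z)\in\K$ we have $ax\leq mx+dy\leq bx$ and
$$\slack(M_cv)=(a-1)x+d(x+y-|z|)\geq2dy_+.$$
This proves the first claim. If $M_cv=(x',y',z')$, then $|z'|=x$, so $|y'|\leq x'-x$. Hence $\|M_{c'}M_cv\|\geq ax'+dx\geq2x$, which gives the second claim. Finally, the second coordinate of $M_cM_cv$ is $dx$. So $\slack(M_{ccc'}v)\geq2d^2x\geq b^{-3}\|M_{ccc'}v\|$.
\end{proof}

For $v\in\K^*$ and $t>0$, define
$$\Phi(v):=\sum_{w\in\A^*}\left(1-\|M_wv\|\right)_+,\qquad\Phi_t(v):=t^{-s}\Phi(v/t).$$
The function $\Phi$ is finite, convex and non-increasing for $\preceq$, and
\begin{equation}\label{renewal}
\Phi(v)=(1-\|v\|)_++\Phi(M_av)+\Phi(M_bv).
\end{equation}
Let $u$ be any word, let $\alpha$ and $\alpha'$ be thick words such that $|\alpha u\alpha'|$ is even, and let $u'$ be a non-empty factor of $u$ of even length. Lemma~\ref{recoding} and \eqref{linear} give
\begin{equation}\label{sandwich}
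\Phi\left(V(\alpha u\alpha')/t\right)\leq F_u(t),\qquad F_u(t)\leq\Phi\left(V(u')/t\right).
\end{equation}

\subsection{The order of growth}

\begin{lemma}\label{theta}
We have $\Phi(v)\leq C\|v\|^{-s}$ on $\K^*$, and $\Phi(v)\geq C^{-1}\|v\|^{-s}$ when $\|v\|$ is small. The family $(\Phi_t)_{t\geq1}$ is equicontinuous on compact subsets of $\K^*$.
\end{lemma}
\begin{proof}
We first bound $\varphi(t):=\Phi(e/t)$ from above. By \eqref{order} and the first part of \eqref{sandwich} with $u=\varepsilon$, we have $\varphi(t)\leq F(Ct)=t^{s+o(1)}$.

Let $t,t'\geq1$, and consider the words $w$ with $\|M_we\|>t$ that have no proper prefix with this property. Their number is $1+\#\{w:\|M_we\|\leq t\}\geq\varphi(t)$, and each of them satisfies $M_we\preceq2bt\,e$. Therefore $\varphi(2btt')\geq\varphi(t)\varphi(t')$. By iteration, $\varphi(t)^k\leq\varphi((2bt)^k)$ for all $k\geq1$. Taking $k$-th roots and letting $k\to\infty$, we get $\varphi(t)\leq(2bt)^s$. This also holds for $t<1$, where $\varphi$ vanishes.

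Next, let $\mathcal G$ be the set of good words with no good proper prefix, and let $\mathcal B$ be the set of words with no good prefix. A word of $\mathcal B$ alternates except possibly at its last letter. A word of $\mathcal G$ is an alternating word, followed by a repetition of its last letter and by one more letter. So each set has at most four words of each length. We have
\begin{equation}\label{split}
\Phi(v)=\sum_{w\in\mathcal B}\left(1-\|M_wv\|\right)_++\sum_{w\in\mathcal G}\Phi(M_wv).
\end{equation}
For $w\in\mathcal G$, Lemma~\ref{cone} and \eqref{order} give $\Phi(M_wv)\leq\varphi(b^3/\|M_wv\|)$. Also $(1-x)_+\leq x^{-s}$ for $x>0$. So every term of \eqref{split} is at most $C\|M_wv\|^{-s}$, and the terms with $|w|>k$ add up to at most $C2^{-ks/2}\|v\|^{-s}$. This proves the upper bound.

For the lower bound, we apply the second part of \eqref{sandwich} to the two children of $\varepsilon$, which have even length, and then we use \eqref{split}. For all $k\geq0$ and $t\geq1$ this gives
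$$F(t)\leq1+8(k+1)\left(1+\varphi(b^3t)\right)+C2^{-ks/2}t^s.$$
Theorem~\ref{ThExp} and Lemma~\ref{counting} give $F(t)=\Omega(t^s)$. Fixing $k$ large enough, we deduce that $\varphi(t)=\Omega(t^s)$. We conclude with $\Phi(v)\geq\varphi(1/(2\|v\|))$.

Finally, the functions $\Phi_t$ are convex and locally uniformly bounded, so they are equi-Lipschitz on compact subsets of the interior of $\K$. For $w\in\mathcal G$, the matrix $M_w$ maps $\K^*$ into this interior. By \eqref{split}, on any compact subset of $\K^*$ and for any $k$, the family $(\Phi_t)_{t\geq1}$ is within $\Oh(2^{-ks/2})$ of an equi-Lipschitz family. Hence it is equicontinuous.
\end{proof}

\subsection{The asymptotic formula}

Let $M:=M_b$ and $J(x,y,z):=(x,-y,-z)$, so that $M_a=JM$. The matrix $M$ is non-negative, primitive and invertible. Its Perron-Frobenius eigenvalue $\lambda$ satisfies $\lambda=m+d^2/\lambda^2>d$, with eigenvector $\nu:=(1,d/\lambda^2,1/\lambda)\in\K$. We have
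\begin{equation}\label{PF}
\lambda^{-n}M^nv\longrightarrow f(v)\,\nu,
\end{equation}
where $f$ is the multiple of the form $x+\frac d\lambda y+\frac{d^2}{\lambda^2}z$ such that $f(\nu)=1$. This form is positive on $\K^*$, and $0<f(J\nu)<1$.

The next lemma rules out periodic oscillations.

\begin{lemma}\label{dense}
Let $v\in\K^*$ and $\theta>0$. For every large enough real $r$, there is a word $w$ such that $\|M_wv-r\nu\|<\theta r$.
\end{lemma}
\begin{proof}
In the circle $\mathbb R/(\log\lambda)\mathbb Z$, let $S$ be the closure of $\{\log f(M_wv):w\in\A^*\}$, and let $D:=\{\log f(M_w\nu):w\in\A^*\}$. By \eqref{PF} we have $\lambda^{-n}f(M_{w'}M^nM_wv)\to f(M_{w'}\nu)f(M_wv)$. Hence $S+D\subseteq S$.

We claim that $D$ is infinite. Set $A_k:=\lambda^{-k}f(JM^kJ\nu)$. Then $A_0=1$ and $A_k\to A_\infty:=f(J\nu)^2\in(0,1)$. The sequence $A_k-A_\infty$ satisfies the linear recurrence given by the characteristic polynomial of $M/\lambda$. This recurrence can be run backwards, because $M$ is invertible, so the sequence is not eventually zero. Thus $A_k$ takes infinitely many values near $A_\infty$. Since $f(M_aM^{k-1}M_a\nu)=\lambda^{k+1}A_k$ for $k\geq1$, the claim follows.

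A closed subsemigroup of the circle is a subgroup, so the one generated by $D$ is the whole circle. Hence $S$ is the whole circle. We can therefore choose finitely many words $w$ for which the points $\log f(M_wv)$ form an arbitrarily fine net. By \eqref{PF}, the vectors $M^nM_wv$ with $n$ large then have the required property.
\end{proof}

\begin{proposition}\label{limit}
There is a continuous function $H:\K^*\to(0,\infty)$, homogeneous of degree $-s$, such that $\Phi_t(v)\to H(v)$ as $t\to\infty$ for every $v\in\K^*$.
\end{proposition}
\begin{proof}
We first find a candidate. By Lemma~\ref{theta} and the Arzel\`a-Ascoli theorem, the averages $\frac1{\log Y}\int_1^Y\Phi_t\,\frac{dt}t$ converge locally uniformly along some sequence $Y\to\infty$. Their limit $H_0$ is continuous and satisfies $H_0(v)\asymp\|v\|^{-s}$. It is homogeneous of degree $-s$, because $\Phi_t(rv)=r^{-s}\Phi_{t/r}(v)$. By \eqref{renewal} it satisfies $H_0=H_0\circ M_a+H_0\circ M_b$.

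Set $R:=\Phi/H_0$ and $q_c:=(H_0\circ M_c)/H_0$. The functions $q_a$ and $q_b$ are homogeneous of degree $0$, they add up to $1$, and they are bounded below by some $q>0$. We have
\begin{equation}\label{mean}
R(v)=q_a(v)R(M_av)+q_b(v)R(M_bv)+\frac{(1-\|v\|)_+}{H_0(v)}.
\end{equation}
Since $R(v/t)=\Phi_t(v)/H_0(v)$, equicontinuity shows that for each $\tau>0$ there is $\theta>0$ such that, for $v,v'\in\K^*$,
\begin{equation}\label{unif}
\|v\|\leq1\ \text{ and }\ \|v'-v\|\leq\theta\|v\|\quad\Longrightarrow\quad|R(v')-R(v)|\leq\tau.
\end{equation}
Let $\gamma:=\limsup_{v\to0}R(v)$, which is positive and finite. It suffices to show that $\liminf_{v\to0}R(v)\geq\gamma$, since we can then take $H=\gamma H_0$.

We now propagate the upper limit. By compactness and \eqref{unif}, there are $v_*\in\K^*$ and $t_j\to\infty$ such that $R(v_*/t_j)\to\gamma$. Apply \eqref{mean} to $v_*/t_j$. The last term tends to $0$, the positive weights $q_c$ do not depend on $j$, and each $R(M_cv_*/t_j)$ has upper limit at most $\gamma$. So both of these sequences tend to $\gamma$. By induction,
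\begin{equation}\label{orbit}
R(M_wv_*/t_j)\longrightarrow\gamma\qquad\text{for every word }w.
\end{equation}

Fix $\tau\in(0,\gamma/3)$, take $\theta$ as in \eqref{unif}, and call $v\in\K^*$ \textit{aligned} if $v/\|v\|$ is within $\theta$ of $\nu$. By \eqref{PF}, there is $k$ such that $M^kv$ is aligned for all $v\in\K^*$. Let $r_0$ be such that the conclusion of Lemma~\ref{dense} holds for $v_*$, $\theta$ and all $r\geq r_0$. Fix $l\geq1$ and set $I:=[r_0,b^{kl+1}r_0]$. By compactness, finitely many words $w$ suffice in Lemma~\ref{dense} for all $r\in I$. Using \eqref{orbit}, and then \eqref{unif} twice, we find an index $j$ such that
\begin{equation}\label{window}
R(v)\geq\gamma-3\tau\qquad\text{for every aligned $v$ with }t_j\|v\|\in I.
\end{equation}

It remains to extend this bound to all small vectors. Let $\|v\|<r_0/t_j$, and run from $v$ the Markov chain that moves from $v'$ to $M_cv'$ with probability $q_c(v')$. By \eqref{mean}, the values of $R$ along the chain form a non-negative supermartingale. Wait until the norm first reaches $r_0/t_j$, which takes a bounded time. At that moment the norm is at most $br_0/t_j$, so it stays in $I/t_j$ during the next $l$ blocks of $k$ steps. With probability at least $1-(1-q^k)^l$, one of these blocks uses only $M$, and the vector at its end is aligned. Stop at the end of the first such block, or after the $l$ blocks if there is none. Optional stopping and \eqref{window} give
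$$R(v)\geq\left(1-(1-q^k)^l\right)(\gamma-3\tau).$$
This is a lower bound for $\liminf_{v\to0}R(v)$. We let $l\to\infty$ and then $\tau\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThOdd} \textup{(i)}]
For a word $u$, let $\Lambda^-(u)$ and $\Lambda^+(u)$ be the lower and upper limits of $t^{-s}F_u(t)$. Suppose that $|u|\geq2$. Let $u'$ be the longest prefix of $u$ of even length. Choose thick words with $|\alpha|=b+1$ and $|\alpha'|\leq b+2$ such that $|\alpha u\alpha'|$ is even. By \eqref{sandwich} and Proposition~\ref{limit},
$$0<H(V(\alpha u\alpha'))\leq\Lambda^-(u)\leq\Lambda^+(u)\leq H(V(u')).$$
Since $|\alpha|$ is even, we have $\|V(\alpha u\alpha')-V(u')\|\leq2b+4$. The function $H$ is continuous, positive and homogeneous, so $\Lambda^+(u)/\Lambda^-(u)\to1$ uniformly as $|u|\to\infty$.

For an arbitrary word $u$ and $k\geq1$, we have $F_u(t)=\sum_{|w|=k}F_{P_w(u)}(t)+\Oh(2^k)$ and $|P_w(u)|\geq2k$. Therefore
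$$\frac{\Lambda^+(u)}{\Lambda^-(u)}\leq\max_{|w|=k}\frac{\Lambda^+(P_w(u))}{\Lambda^-(P_w(u))}.$$
Letting $k\to\infty$ shows that $t^{-s}F_u(t)$ converges to a finite limit.

An odd alphabet satisfies $a<b-1$, so the exact formula of Proposition~\ref{trees} shows that $p(n)/n^\omega$ converges. The limit is positive by Theorem~\ref{ThExp}.
\end{proof}

\subsection{The value of the exponent}

\begin{proof}[Proof of Theorem~\ref{ThOdd} \textup{(ii)}]
The polynomial $x^3-mx^2+d^2$ is non-positive at $m-1$ and positive on $[m,\infty)$, so $m-1\leq\mu<m$. Moreover $\mu>1$, since $\mu=(1+\sqrt5)/2$ when $m=2$. Set
$$x_-:=\frac{d^2}{(2m-\mu)^2},\qquad x_+:=\frac{d^2}{\mu^2}=m-\mu.$$

Given letters $c_1,c_2,\ldots$, let $n_k:=\|M_{c_1\ldots c_k}e\|$. Then $n_0=1$, $n_1=m$, $n_2=m^2$ and, for $k\geq2$,
$$n_{k+1}=n_k(m+\delta_k),\qquad\delta_k:=\chi(c_k)\chi(c_{k-1})\,d^2\,\frac{n_{k-2}}{n_k}.$$
If the two previous ratios $n_k/n_{k-1}$ and $n_{k-1}/n_{k-2}$ lie in $[\mu,2m-\mu]$, then $x_-\leq|\delta_k|\leq x_+$, and the next ratio lies in the same interval. By induction this holds for all $k\geq2$.

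Changing $c_k$ preserves $n_k$ and changes the sign of $\delta_k$. So the proof of Lemma~\ref{telescope} applies to the binary tree of words $w$, with $h$ replaced by $\|M_we\|$, starting from the four words of length $2$. For fixed $s'>0$ and all $t\geq m^2$, it gives
$$t^{-s'}\,\#\{w:\|M_we\|\leq t\}\asymp4m^{-2s'}+\sum_{|w|\geq2,\ \|M_we\|\leq t}\|M_we\|^{-s'}\left(Q_{s'}(\delta_{|w|})-1\right).$$
The cardinality on the left lies between $\Phi(e/t)$ and $2\Phi(e/(2t))$, so it is $\Theta(t^s)$ by Lemma~\ref{theta}. For $s'=\sigma(x_+)$ every term of the sum is non-positive, so $s\leq\sigma(x_+)$. For $s'=\sigma(x_-)$ every term is non-negative, so $s\geq\sigma(x_-)$.

Finally, $x_-$ and $x_+$ are at most $1$ and are both equivalent to $d^2/m^2$ as $m\to\infty$. The last claim follows from \eqref{asymp}.
\end{proof}

\section{Consequences over $\A=\{1,2\}$}\label{onetwo}

\begin{proof}[Proof of Corollary~\ref{Cor12}]
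Here $m=\frac32$ and $2d=1$. Proposition~\ref{RN} and Theorem~\ref{ThMixed} (i) give $p(n)=\Oh(n^{1+\sigma(x)})$ with $x=8\cdot10^{-5}$. We have $\sigma(x)\leq\log2/\log(m-x)<1.71$. The number $y:=x/m$ satisfies $y^2<2.85\cdot10^{-9}$ and
$$\frac{(1+y)^{-1.71}+(1-y)^{-1.71}}{2}<1+2.32\,y^2.$$
By \eqref{sigma},
$$1+\sigma(x)-\rho<\frac{2.32\cdot2.85\cdot10^{-9}}{\log(3/2)}<1.7\cdot10^{-8}.$$
The factors of $\kappa$ are smooth, so the bound applies to them as well.
\end{proof}

Let $\ell_i$ and $L_i$ be the least and greatest lengths in the $i$-th generation of $T$. Weakley \cite{Weakley} showed that Dekking's conjecture would follow from the inequality $L_i\leq\ell_{i+1}$ for all $i$. Infinitely many indices are in fact enough.

\begin{corollary}
Over $\{1,2\}$, if $L_i\leq\ell_{i+1}$ for infinitely many $i$, then $p(n)=\Theta(n^\rho)$.
\end{corollary}
\begin{proof}
Each generation is closed under complement, so by \eqref{h} the mean of $h$ over the $i$-th generation is $\psi m^i$. Hence $L_i\geq\psi(m^i-1)$. If $L_i\leq\ell_{i+1}$, then every vertex shorter than $L_i$ belongs to a generation of index at most $i$, so $N(L_i-1)\leq2^{i+1}=\Oh(L_i^{\rho-1})$. By Lemma~\ref{counting} we get $\liminf p(n)/n^\rho<\infty$, and Corollary~\ref{criterion} (i) applies.
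\end{proof}

\begin{thebibliography}{99}

\bibitem{CH} J. Cassaigne and R. Henry. The complexity of smooth words over binary alphabets. arXiv:2603.10733, 2026.

\bibitem{CH2} J. Cassaigne and R. Henry. Smooth sequences over two letters of same parity. arXiv:2611.38850, 2026.

\bibitem{Chvatal} V. Chv\'atal. Notes on the Kolakoski sequence. DIMACS Technical Report 93-84, 1993.

\bibitem{Dekking81} F. M. Dekking. On the structure of self-generating sequences. \textit{S\'eminaire de th\'eorie des nombres de Bordeaux}, 1--6, 1981.

\bibitem{Feller} W. Feller. \textit{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd edition. Wiley, 1971.

\bibitem{HW} Y. B. Huang and W. D. Weakley. A note on the complexity of $C^\infty$-words. \textit{Theoret. Comput. Sci.} 411:3731--3735, 2010.

\bibitem{JMPR} D. Jamet, I. Marcovici, L. Poirier and T. de la Rue. Frequency of patterns in smooth sequences over the alphabet $\{1,3\}$. arXiv:2604.11387, 2026.

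\bibitem{Kesten} H. Kesten. Random difference equations and renewal theory for products of random matrices. \textit{Acta Math.} 131:207--248, 1973.

\bibitem{Kolakoski} W. Kolakoski. Self generating runs, Problem 5304. \textit{Amer. Math. Monthly} 72:674, 1965.

\bibitem{Lalley} S. P. Lalley. Renewal theorems in symbolic dynamics, with applications to geodesic flows, noneuclidean tessellations and their fractal limits. \textit{Acta Math.} 163:1--55, 1989.

\bibitem{MacAulay} N. MacAulay. Group theory of the Kolakoski sequence. arXiv:2605.14234, 2026.

\bibitem{MWW} A. C. Mitchell, J. J. Walton and M. F. Whittaker. The bizarre behaviour of smooth sequences over $\{1,8n\}$. arXiv:2612.49060.

\bibitem{Nilsson} J. Nilsson. Letter frequencies in the Kolakoski sequence. \textit{Acta Phys. Polon. A} 126:549--552, 2014.

\bibitem{Oldenburger} R. Oldenburger. Exponent trajectories in symbolic dynamics. \textit{Trans. Amer. Math. Soc.} 46:453--466, 1939.

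\bibitem{Rao} M. Rao. Trucs et bidules sur la s\'equence de Kolakoski, 2012. \url{https://www.arthy.org/kola/kola.php}.

\bibitem{Shen} B. Shen. The Kolakoski sequence and related conjectures about orbits. arXiv:1702.08156, 2017.

\bibitem{Sing02} B. Sing. Spektrale Eigenschaften der Kolakoski-Sequenzen. Diploma thesis, Universit\"at T\"ubingen, 2002.

\bibitem{Sing11} B. Sing. More Kolakoski sequences. \textit{Integers} 11B:A14, 2011.

\bibitem{Weakley} W. D. Weakley. On the number of $C^\infty$-words of each length. \textit{J. Combin. Theory Ser. A} 51:55--62, 1989.

\end{thebibliography}

\end{document}
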